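\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cH}{{\mathcal H}}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title{Short proofs of the abstract Crouzeix bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clou\^atre, Ostermann and Ransford showed that a continuous homomorphism $\theta$
from a uniform algebra into $M_n(\CC)$ has norm at most $1+\sqrt2$ whenever
$\|\theta(f)+\theta(\alpha(f))^*\|\le2\|f\|$ for some antilinear contraction $\alpha$,
and that this constant is optimal. We obtain the bound from one triangle inequality
for $TT^*T$, and read off its optimality from an antidiagonal matrix.
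As a complement, we give a dilation-free proof of the recent theorem that
$\|\theta\|\le2$ when $\alpha(1)=1$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This note concerns the abstract inequalities that lie behind Crouzeix's conjecture \cite{Cr04}.
A \emph{uniform algebra} is a closed subalgebra of $C(X)$ containing the constants,
where $X$ is compact and Hausdorff. All homomorphisms preserve the identity, matrices carry
the operator norm, and inner products are linear in the first variable.

Our main purpose is to simplify the proof of the following result of
Clou\^atre, Ostermann and Ransford \cite[Theorem~1.1]{COR23}.

\begin{theorem}\label{T:basic}
Suppose that $\theta:A\to M_n(\CC)$ is a continuous homomorphism on a uniform algebra $A$,
and that $\alpha:A\to A$ is an antilinear contraction for which the linear map
\begin{equation}\label{E:thetaalpha}
\theta_\alpha(f):=\tfrac12\bigl(\theta(f)+\theta(\alpha(f))^*\bigr)\quad(f\in A)
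\end{equation}
is contractive. Then $\|\theta\|\le1+\sqrt2$, and no smaller constant will do.
\end{theorem}

The bound originates with Crouzeix and Palencia \cite{CP17}, who used an auxiliary
function and an invertibility argument. Schwenninger and de Vries \cite{SV23} approach it through
extremal functions and vectors. The simplest earlier proof that I know is that of
Ransford and Schwenninger \cite{RS18}, which is followed in \cite{COR23} and again in
\cite[\S3(iii)]{LS26}. It splits the fourfold product $TT^*TT^*$, where $T=\theta(f)$, and arrives at a
quartic inequality for $\|\theta\|$. Sharpness is shown in \cite[\S3]{RS18} by working out
the holomorphic functional calculus of an idempotent on a union of two disks, and then the norm of a
triangular matrix.

The proof in \S\ref{S:basic} shortens both halves. For the bound, the product $TT^*T$ is enough,
and the estimate takes one line. For sharpness, we use a matrix with only two non-zero entries, $k$ and $1/k$.
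Every norm is then visible by inspection, and both halves come down to the same equation $k-1/k=2$.
This is a streamlining of an already short argument, not a new method: the idea of estimating
$\theta(f\alpha(f)f)$ by $\|\theta\|$ belongs to \cite{RS18}, and our example is theirs,
restricted to two points and written in a better basis.

It was conjectured in \cite{COR23} that the constant drops to $2$ when $\alpha(1)=1$.
Crouzeix's conjecture, which would follow from this, has since been proved by Jin \cite{Ji26},
by Lorist and Schwenninger \cite{LS26} and by Luo \cite{Lu26}. The abstract conjecture was settled by
Badea, O'Loughlin and Virtanen \cite{BOV26}, in the form below.
It does not contain Theorem~\ref{T:basic}, where $\alpha(1)$ is unrestricted.

\begin{theorem}\label{T:unital}
Suppose that $\theta:A\to B(\cH)$ is a continuous homomorphism from a uniform algebra into the
bounded operators on a Hilbert space, and that $\alpha:A\to A$ is a bounded antilinear map
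with $\alpha(1)=1$. If the map \eqref{E:thetaalpha} is contractive, then $\|\theta\|\le2$.
\end{theorem}

The proof in \cite{BOV26} combines the operator-valued Herglotz theorem, Naimark's dilation theorem
and the perturbation lemma of \cite{LS26}. In \S\ref{S:unital}, which is independent of
\S\ref{S:basic}, we replace all three by Parseval's identity and one explicit test function.

\section{Proof of Theorem~\ref{T:basic}}\label{S:basic}

If $T=U\Sigma V^*$ is a singular value decomposition, then $TT^*T=U\Sigma^3V^*$,
so $\|TT^*T\|=\|T\|^3$.

\begin{proof}[Proof of Theorem~\ref{T:basic}]
Put $K:=\|\theta\|$. Given $f\in A$ with $\|f\|\le1$, let $T:=\theta(f)$ and $G:=\theta(\alpha(f))$.
Then $\|T^*+G\|\le2$ and $\|TGT\|=\|\theta(f\alpha(f)f)\|\le K$, so
\[
\|T\|^3=\|TT^*T\|\le\|T(T^*+G)T\|+\|TGT\|\le2K^2+K.
\]
The supremum over $f$ gives $K^3\le2K^2+K$. Thus $K-1/K\le2$, that is, $K\le1+\sqrt2$.

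For sharpness, let $k:=1+\sqrt2$ and $A:=C(\{-1,1\})$. Each $f\in A$ is uniquely of the form $a+bz$,
where $z$ is the identity function, and $|b|=|f(1)-f(-1)|/2\le\|f\|$. Set
\[
J:=\begin{pmatrix}0&k\\1/k&0\end{pmatrix},\qquad
\theta(a+bz):=aI+bJ,\qquad \alpha(f):=-\overline f.
\]
Since $J^2=I$, the map $\theta$ is a homomorphism, and
\[
\|\theta(f)+\theta(\alpha(f))^*\|=|b|\,\|J-J^*\|=|b|\,(k-1/k)\le2\|f\|.
\]
So the hypotheses hold, while $\|\theta\|\ge\|\theta(z)\|=\|J\|=1+\sqrt2$.
\end{proof}

\begin{remarks}
(i) The constant is sharp for each $n\ge2$. Replace $\theta(f)$ by $\theta(f)\oplus f(1)I_{n-2}$;
the new block contributes $0$ to $\theta_\alpha$.

(ii) The bound holds, with the same proof, for a bounded homomorphism from any normed algebra into any
C*-algebra, because $\|TT^*T\|^2=\|(T^*T)^3\|=\|T\|^6$ there too.
Antilinearity plays no role, so \cite[Lemma~1.1]{RS18} is also covered.

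(iii) Without the hypothesis $\|\theta_\alpha\|\le1$, the same line yields
\[
\|\theta\|-1/\|\theta\|\le2\|\theta_\alpha\|.
\]
Letting $k$ range over $[1,\infty)$ in the example shows that equality occurs for every
value $\|\theta\|\ge1$.
\end{remarks}

\section{Proof of Theorem~\ref{T:unital}}\label{S:unital}

The first step below is taken from \cite{BOV26}, and the use of all the powers of $f$ at once is
the key point of \cite{LS26}. To the best of my recollection, the sums $P$ and $Q$, and the device of
cancelling the unknown terms by the choice of a test vector, come from Jin's argument \cite{Ji26}, which
samples a Herglotz kernel at points determined by the eigenvalues of a diagonalizable matrix.
I have not been able to compare with the texts of \cite{Ji26,Lu26}, and I claim no priority for these ideas.
What is offered here is a formulation that needs neither diagonalization nor dilation.

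\begin{proof}[Proof of Theorem~\ref{T:unital}]
Fix $f\in A$ with $\|f\|<1$, and write $T:=\theta(f)$ and $G_m:=\theta(\alpha(f^m))$.
We must show that $\|T\|\le2$. Each $G_m$ commutes with $T$. Both $\|T^m\|$ and $\|G_m\|$
are $O(\|f\|^m)$, so all the series below converge absolutely, and uniformly in $\zeta$
on the unit circle $\TT$.

For $\zeta\in\TT$, the function
\[
h:=\frac{1+\zeta f}{1-\zeta f}=1+2\sum_{m\ge1}\zeta^mf^m\in A
\]
has real part bounded below by a positive constant, so $\|1-\epsilon h\|\le1$ for small $\epsilon>0$.
As $\theta_\alpha$ is a unital contraction, $\|I-\epsilon\theta_\alpha(h)\|\le1$, and hence
$\Re\theta_\alpha(h)\ge0$. Now $\theta_\alpha(h)=(I-\zeta T)^{-1}+\sum_{m\ge1}\zeta^mG_m^*$,
and taking the adjoint of the sum does not affect the real part. Therefore
\begin{equation}\label{E:positive}
\Re\Bigl((I-\zeta T)^{-1}+\sum_{m\ge1}\zeta^{-m}G_m\Bigr)\ge0\quad(\zeta\in\TT).
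\end{equation}

Define
\[
P:=\sum_{j\ge0}4^{-j}T^{*j}T^j,\qquad
Q:=\sum_{j\ge0}2^{-j}T^{*j}T^j,\qquad
R(\zeta):=\sum_{j\ge0}\zeta^j(T/2)^j.
\]
Given $w\in\cH$, we test \eqref{E:positive} on the function
\[
v(\zeta):=R(\zeta)w-Pw.
\]
Denote by $[\cdot,\cdot]$ the inner product of $L^2(\TT;\cH)$ for normalized arc length.
By Parseval's identity, for every $u\in\cH$,
\begin{equation}\label{E:parseval}
[Ru,v]=0\quad\text{and}\quad[(I-\zeta T)^{-1}u,v]=\langle u,(Q-P)w\rangle.
\end{equation}

Let $m\ge1$. For $j\ge0$, the $j$-th Fourier coefficient of $\zeta^{-m}G_mv$ is
\[
G_m(T/2)^{j+m}w=(T/2)^ju_m,\quad\text{where }u_m:=G_m(T/2)^mw.
\]
Since the Fourier coefficients of $v$ with negative index vanish, it follows that
$[\zeta^{-m}G_mv,v]=[Ru_m,v]=0$. So \eqref{E:positive} gives $\Re[(I-\zeta T)^{-1}v,v]\ge0$.
Next, $R=(I-\zeta T/2)^{-1}$ satisfies $(I-\zeta T)^{-1}R=2(I-\zeta T)^{-1}-R$, so that
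\[
(I-\zeta T)^{-1}v=(I-\zeta T)^{-1}(2I-P)w-Rw.
\]
Using \eqref{E:parseval} again, we obtain
\begin{equation}\label{E:key}
\Re\bigl\langle(2I-P)w,(Q-P)w\bigr\rangle\ge0\quad(w\in\cH).
\end{equation}

Suppose that $\lambda:=\|P\|>2$. As $P\ge0$, there are unit vectors $w_i$ with $Pw_i-\lambda w_i\to0$.
Termwise comparison shows that $Q-P\ge P-I$. So, at $w=w_i$, the left side of \eqref{E:key} is
\[
(2-\lambda)\langle w_i,(Q-P)w_i\rangle+o(1)\le(2-\lambda)(\lambda-1)+o(1),
\]
which is eventually negative, a contradiction. Hence $I+T^*T/4\le P\le2I$, and $\|T\|\le2$.
\end{proof}

\end{document}
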